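\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\one}{\mathbf{1}}

\title[Unambiguous simulation of two-way automata]{Unambiguous simulation of two-way deterministic automata costs $n^{\Theta(n)}$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in the worst case, an unambiguous one-way finite automaton needs $n^{\Theta(n)}$ states to simulate an $n$-state two-way deterministic automaton. The previous lower bound had order $9^n/n$, which is the limit of the rank method. Our proof uses pumping to turn states into cosets in a symmetric group, and then shows that large cosets contain too many permutations with extra cycles. We also extend the bound to polynomially ambiguous automata, and show that unambiguous tiling systems cannot simulate deterministic picture-walking automata.
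\end{abstract}

\maketitle

\section{Introduction}

A finite automaton whose head moves in both directions recognizes only regular languages~\cite{RS59, S59}, but it can be much smaller than any equivalent one-way automaton. For a two-way deterministic automaton (2DFA) with $n$ states, Kapoutsis~\cite{K05} found the exact cost of the two classical simulations. A one-way deterministic automaton needs $n(n^n-(n-1)^n)$ states in the worst case, and a one-way nondeterministic automaton (NFA) needs $\binom{2n}{n+1}$. So the first cost is $n^{\Theta(n)}$ and the second is $2^{\Theta(n)}$.

Between these two models lie the unambiguous automata (UFA), which may guess but have at most one accepting run on each word. Let $u(n)$ be the least number such that every $n$-state 2DFA has an equivalent UFA with at most $u(n)$ states.

\begin{question}[left open in \cite{PO23, PPO23}]\label{q:main}
Does $u(n)$ grow like $2^{\Theta(n)}$, like $n^{\Theta(n)}$, or at some intermediate rate?
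\end{question}

Petrov and Okhotin~\cite{PO23} proved that $u(n)\le 2^n\, n!$ and that $u(n)=\Omega((4\sqrt2)^n/\sqrt n)$. The lower bound was then raised to $\Omega(9^n/n)$ in~\cite{PPO23}. To our knowledge these were the best bounds available. In Theorem~\ref{thm:main} we show that
\[
u(n)\ \ge\ n^{n/8-o(n)},
\]
already for a two-letter alphabet. Hence $u(n)=n^{\Theta(n)}$, which answers Question~\ref{q:main}. We do not determine the constant in the exponent: the bounds place it between $1/8$ and $1$.

\subsection{The lower bound for unambiguous automata}

The usual lower bound for a UFA is the rank of the communication matrix of its language~\cite{S78}. For $n$-state 2DFAs the largest possible rank was computed in~\cite{PPO23}, and it has order $9^n/n$. Bounds on nondeterministic communication complexity do not help either, since they also apply to NFAs. Arguments that go beyond both are known for other problems on UFAs~\cite{GKY22}.

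A related work is the paper of Gladkov and Mitrofanov~\cite{GM26} on the Odd Shift. It rests on the principle that a small amount of data passed across a cut cannot certify that a system of wires forms a single loop. They apply it in two forms. One is the theorem of Raz and Spieker~\cite{RS95} on Hamiltonian unions of two matchings, recently made tight for graph connectivity by Zhang~\cite{Z26}. The other is a pumping argument, in which the wires of a valid configuration are stretched and reconnected without the local rules noticing.

We study a similar obstruction for a language that places no restriction on extra loops. A word describes a permutation, and it is accepted if $1$ and $2$ lie on different cycles. An NFA can guess an invariant set that separates $1$ from $2$. Every further cycle may be put on either side of this set, so every further cycle doubles the number of accepting runs. We show that this overcounting cannot be avoided by any small automaton.

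The main tool is Theorem~\ref{thm:cosets}. By pumping, it turns a UFA with $N$ states into a fractional partition of the accepted permutations into cosets of subgroups of index at most $N$. Among the accepted permutations of $m$ points, the proportion with exactly two cycles has order $1/m$. A large coset can reconnect the wires on both sides of the separating set, and so the proportion of balanced two-cycle permutations in it is much smaller. The two facts are incompatible.

Several ingredients are classical. The groups inside the transition monoid of an unambiguous automaton are studied in~\cite[Chapter~9]{BPR10}. Schwentick~\cite{S96} used subgroups of small index to create extra cycles in his proof that connectivity is not in monadic NP with a built-in order. We find $3$-cycles by the method of Bochert; see~\cite[Theorem~3.3B]{DM96}. Harvey~\cite{H08} studied the same-cycle predicate as a communication problem and found that its matrix has only exponential rank. We include proofs of all the facts needed for the lower bounds.

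\subsection{Polynomial ambiguity and picture languages}

The bound is not tied to having exactly one accepting run. Theorem~\ref{thm:poly} extends it, over three letters, to all NFAs whose number of accepting runs grows subexponentially with the length of the word.

Our last result concerns tilings. The class UREC consists of the picture languages defined by local rules with a unique hidden coloring~\cite{AGMR06}. It was recently separated from its complement class in~\cite{CRTV26}. In Theorem~\ref{thm:pictures} we show that it does not contain all languages accepted by deterministic four-way automata.

\subsection{AI Usage Disclosure}

The proofs and the text of this paper were produced by an AI system. They have not been refereed.

\section{Notation and Definitions}

All logarithms are natural. Permutations act on the right: $xg$ is the image of the point $x$ under $g$, and $gh$ means first $g$, then $h$. For $B\subseteq\{1,\dots,m\}$ we regard $\Sym(B)$ and $\Alt(B)$ as subgroups of $S_m$ fixing every point outside $B$. Fixed points count as cycles. By a \textbf{coset} we mean a set $\Gamma g$ with $\Gamma$ a subgroup, and its \textbf{index} is the index of $\Gamma$. The indicator function of a set $C$ is $\one_C$.

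\subsection{One-way automata and ambiguity}

An \textbf{NFA} over an alphabet $\Sigma$ is a finite directed graph whose edges are labeled by letters, with a set of initial states and a set of final states. An \textbf{accepting run} on $w\in\Sigma^*$ is a path labeled $w$ from an initial state to a final state. The NFA is \textbf{trim} if every state lies on some accepting run. Deleting the other states does not change the accepting runs.

\begin{definition}
An NFA is \emph{unambiguous} if every word has at most one accepting run. It has \emph{subexponential ambiguity} if the words of length $\ell$ have at most $2^{o(\ell)}$ accepting runs each, as $\ell\to\infty$.
\end{definition}

The second class contains all finitely ambiguous and all polynomially ambiguous automata.

\subsection{Two-way automata}

A \textbf{2DFA} works on the tape ${\vdash}w{\dashv}$ and starts on $\vdash$ in its initial state. A partial transition function maps the current state and symbol to a new state and a move to the left or to the right. The word $w$ is accepted if the automaton reaches $\dashv$ in an accepting state.

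\subsection{The Separated Cycles language}

For $m\ge 3$ put
\[
F_m=\{g\in S_m \mid 1 \text{ and } 2 \text{ lie on different cycles of } g\}.
\]
Multiplication by the transposition $(1\;2)$ exchanges $F_m$ with its complement, so $|F_m|=m!/2$.

\begin{definition}\label{def:language}
Let $\eta\colon\{a,b\}^*\to S_m$ be the surjective monoid morphism given by $\eta(a)=(1\;2)$ and $\eta(b)=(1\;2\;\cdots\;m)$. The \emph{Separated Cycles language} is $L_m=\eta^{-1}(F_m)$. Its repeated version, over $\{a,b,\#\}$, is $L_m'=L_m(\#L_m)^*$.
\end{definition}

\begin{proposition}\label{prop:2dfa}
Each of $L_m$ and $L_m'$ is recognized by a 2DFA with $2m-2$ states.
\end{proposition}

\begin{proof}
The states are $r_1,\dots,r_m$ and $l_3,\dots,l_m$. The state $r_1$ is initial and is the only accepting state. On $\vdash$ it moves right and stays $r_1$.

On a letter $s\in\{a,b\}$, the state $r_j$ moves right and becomes $r_{j\eta(s)}$, while $l_j$ moves left and stays $l_j$. For $j\ge3$, the state $r_j$ on $\dashv$ moves left and becomes $l_j$, and $l_j$ on $\vdash$ moves right and becomes $r_j$. There is no transition from $r_2$ on $\dashv$.

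With $g=\eta(w)$, the automaton arrives at $\dashv$ in the states numbered $1g,1g^2,\dots$ until it meets $1$ or $2$. It meets $1$ first exactly when $g\in F_m$.

For $L'_m$, let $\#$ act as $\dashv$ on the states $r_j$ with $j\ge2$, and as $\vdash$ on $r_1$ and on the states $l_j$. The automaton then tests the factors between the separators one after another.
\end{proof}

\begin{example}[$L_m$ has a small NFA]\label{ex:nfa}
Take as states the pairs $(X,Y)$ of subsets of $\{1,\dots,m\}$, and let the letter $s$ send $(X,Y)$ to $(X,Y\eta(s))$. The initial states, and also the final states, are the pairs $(X,X)$ with $1\in X$ and $2\notin X$. This NFA has $4^m$ states and recognizes $L_m$. If $\eta(w)\in F_m$ has $c$ cycles, then $w$ has $2^{c-2}$ accepting runs.
\end{example}

\section{The lower bound for unambiguous automata}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
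Every UFA for $L_m$ has at least $m^{m/4-o(m)}$ states. Consequently,
\[
n^{n/8-o(n)}\le u(n)\le 2^n\,n!.
\]
\end{theorem}

The upper bound is the one from~\cite{PO23}. The lower bound on $u(n)$ follows from the first sentence and Proposition~\ref{prop:2dfa}, with $m=\lfloor n/2\rfloor+1$.

We first replace the automaton by a family of cosets. Then we find a coset in this family that is rich in permutations with two cycles, and show that such a coset must have large index.

\subsection{Nonnegative representations}

It will be useful in Section~\ref{sec:further} to allow slightly more than automata.

\begin{definition}
A \emph{nonnegative representation} of dimension $N$ of a language $L\subseteq\Sigma^*$ consists of a row vector $\alpha$, a column vector $\beta$ and $N\times N$ matrices $M_s$, $s\in\Sigma$, all with nonnegative real entries, such that:
\begin{enumerate}
\item the products $M_w=M_{s_1}\cdots M_{s_\ell}$, for $w=s_1\cdots s_\ell\in\Sigma^*$, form a finite set;
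\item $\alpha M_w\beta=\one_L(w)$ for every $w\in\Sigma^*$.
\end{enumerate}
\end{definition}

A trim UFA with $N$ states gives such a representation. Let $\alpha$ and $\beta$ mark the initial and final states, and let $M_s$ be the adjacency matrix of the edges labeled $s$. Then $\alpha M_w\beta$ counts the accepting runs on $w$. Two paths with the same label and the same endpoints would extend to two accepting runs on one word. So all entries of every $M_w$ are $0$ or $1$, and condition (1) holds.

Theorem~\ref{thm:main} is therefore a special case of the following statement.

\begin{theorem}\label{thm:rep}
Let $\eta\colon\Sigma^*\to S_m$ be any surjective monoid morphism. Every nonnegative representation of $\eta^{-1}(F_m)$ has dimension at least $m^{m/4-o(m)}$, where the $o(m)$ term does not depend on $\Sigma$ or $\eta$.
\end{theorem}

\subsection{Unambiguity and cosets}

We use pumping in the following standard form.

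\begin{lemma}\label{le:idempotent}
Every finite nonempty semigroup $T$ contains an idempotent $e$ such that $eTe$ is a group with identity $e$.
\end{lemma}

\begin{proof}
The $|T|!$-th power of any element is idempotent. Choose an idempotent $e$ with $|eTe|$ as small as possible. Clearly $eTe$ is a monoid with identity $e$.

Let $f\in eTe$ be idempotent. Then $fTf\subseteq eTe$, and minimality gives $fTf=eTe$. From $e\in fTf$ we get $ef=e$, and from $f\in eTe$ we get $ef=f$. So $e$ is the only idempotent in $eTe$. Every element of $eTe$ thus has a power equal to $e$, and is invertible.
\end{proof}

\begin{theorem}\label{thm:cosets}
Let $G$ be a finite group, let $\eta\colon\Sigma^*\to G$ be a surjective morphism, and let $F\subseteq G$ be nonempty. Suppose that $\eta^{-1}(F)$ has a nonnegative representation of dimension $N$. Then there are cosets $C_1,\dots,C_r$, each of index at most $N$, and numbers $c_1,\dots,c_r>0$ such that
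\begin{equation}\label{eq:partition}
\one_F=\sum_{j=1}^r c_j\one_{C_j}.
\end{equation}
\end{theorem}

\begin{proof}
The pairs $(M_w,\eta(w))$ form a finite monoid $T$. For $h\in T$ write $h=(M(h),\bar h)$. Then $\alpha M(h)\beta=\one_F(\bar h)$.

Take $e\in T$ from Lemma~\ref{le:idempotent}, and put $H=eTe$ and $E=M(e)$. The element $\bar e$ is an idempotent of a group, so $\bar e=1$. It follows that $h\mapsto\bar h$ maps the group $H$ onto $G$.

Consider the cone
\[
K=\{xE\mid x \text{ is a nonnegative row vector}\}.
\]
It is generated by the $N$ rows of $E$ and lies in the nonnegative orthant. So it has at most $N$ extreme rays, and they generate it.

If $h\in H$ and $x\in K$, then $xM(h)$ is nonnegative and equals $xM(h)E$. Hence $xM(h)\in K$. Also, $e$ acts on $K$ as the identity. Thus $H$ acts on $K$ by linear automorphisms and permutes its extreme rays. The stabilizer of an extreme ray has index at most $N$ in $H$. It acts on that ray by positive scalars, and being finite, it fixes the ray pointwise.

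Write $\alpha E=\sum_i x_i$, where each $x_i$ is a nonzero vector on an extreme ray of $K$. Let $H_i$ be the stabilizer of $x_i$ in $H$, and let $\Gamma_i$ be its image in $G$. The index of $\Gamma_i$ is at most $N$. For $g\in G$ define
\[
\varphi_i(g)=\frac{|G|}{|H|}\sum_{h\in H,\ \bar h=g}x_iM(h)\beta\ \ge 0 .
\]
The sum has $|H|/|G|$ terms. For each of them,
\[
\sum_i x_iM(h)\beta=\alpha EM(h)\beta=\alpha M(h)\beta=\one_F(g).
\]
Therefore $\sum_i\varphi_i=\one_F$.

If $k\in H_i$, then $h\mapsto kh$ is a bijection from the elements above $g$ to the elements above $\bar kg$, and $x_iM(kh)=x_iM(h)$. So $\varphi_i$ is constant on each coset $\Gamma_ig$. Expanding each $\varphi_i$ over these cosets and dropping the zero terms gives~\eqref{eq:partition}.
\end{proof}

The cosets play the role of the rectangles in a communication protocol. The NFA of Example~\ref{ex:nfa} covers $F_m$ by cosets of index at most $2^m$, so we must use that~\eqref{eq:partition} is an equality.

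\subsection{Reducing the lower bound to a bound on permutation groups}

\begin{definition}
Let $\Gamma\le S_m$. Join two points if some $3$-cycle in $\Gamma$ moves both of them. The connected components of the resulting graph are the \emph{cells} of $\Gamma$.
\end{definition}

Every cell is a single point or has at least three points.

\begin{theorem}\label{thm:groups}
Let $\Gamma\le S_k$.
\begin{enumerate}
\item $\Gamma$ contains $\Alt(B)$ for each of its cells $B$.
\item If $D\ge\sqrt k$ and every cell has at most $D$ points, then $|\Gamma|\le(2D)^k$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:groups}. Here we deduce Theorem~\ref{thm:rep} from it.

Let $m$ be large, and put
\[
t=\Bigl\lfloor \frac m2-\frac m{\log m}\Bigr\rfloor,\qquad D=\sqrt{m\log m}.
\]
Let $F^*\subseteq F_m$ consist of the permutations that have exactly two cycles, both of length at least $t$. One of these cycles contains $1$ and the other contains $2$.

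Fix the length of the cycle through $1$. Write the two cycles starting from $1$ and from $2$. The other $m-2$ points may then be listed in any order, which gives $(m-2)!$ permutations. There are $m-2t+1\ge 2m/\log m$ possible lengths. Hence
\begin{equation}\label{eq:density}
\frac{|F^*|}{|F_m|}=\frac{2(m-2t+1)}{m(m-1)}\ \ge\ \frac{4}{D^2}.
\end{equation}

Suppose that $\eta^{-1}(F_m)$ has a nonnegative representation of dimension $N$, and take the cosets $C_j$ from Theorem~\ref{thm:cosets}. They are all contained in $F_m$. Summing~\eqref{eq:partition} over $F_m$ and over $F^*$ gives
\[
\sum_j c_j|C_j|=|F_m|,\qquad \sum_j c_j|C_j\cap F^*|=|F^*|.
\]
By~\eqref{eq:density}, the set $F^*$ has density at least $4/D^2$ in one of the cosets. Let $\Gamma$ be the corresponding subgroup, so that $[S_m:\Gamma]\le N$.

Let $\Gamma_0$ be the direct product of the groups $\Alt(B)$ over all cells $B$ of $\Gamma$. By Theorem~\ref{thm:groups}(1), $\Gamma_0\le\Gamma$. Our coset splits into cosets of $\Gamma_0$, and we keep one in which $F^*$ is densest. We obtain a permutation $h\in F^*$ with
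\begin{equation}\label{eq:rich}
\Gamma_0h\subseteq F_m,\qquad \frac{|\Gamma_0h\cap F^*|}{|\Gamma_0|}\ \ge\ \frac4{D^2}.
\end{equation}
Let $O_1\ni1$ and $O_2\ni2$ be the two cycles of $h$, viewed as sets.

\begin{claim}\label{cl:sides}
Every cell of $\Gamma$ is contained in $O_1$ or in $O_2$.
\end{claim}

\begin{proof}
Draw an arrow $x\to x'h$ whenever $x$ and $x'$ lie in the same cell, allowing $x'=x$. The arrows $x\to xh$ go around $O_1$ and around $O_2$. If some cell meets both sets, then there is also an arrow from $O_1$ to $O_2$, and hence a directed path from $1$ to $2$.

Take a shortest such path $1=x_0\to x_1\to\dots\to x_\ell=2$. Points of one cell have the same out-neighbors, so $x_0,\dots,x_{\ell-1}$ lie in distinct cells. For each $i<\ell$, the point $x_{i+1}h^{-1}$ lies in the cell of $x_i$. The group $\Alt(B)$ is transitive on $B$ for every cell $B$. So there is $\gamma\in\Gamma_0$ with $x_i\gamma=x_{i+1}h^{-1}$ for all $i<\ell$.

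Then $\gamma h$ sends $x_i$ to $x_{i+1}$ for all $i<\ell$. This puts $1$ and $2$ on the same cycle of $\gamma h$, contrary to~\eqref{eq:rich}.
\end{proof}

In particular, every element of $\Gamma_0h$ preserves $O_1$ and $O_2$. Let $b_i$ be the size of a largest cell contained in $O_i$.

\begin{claim}\label{cl:loops}
The density of $F^*$ in $\Gamma_0h$ is at most $4/(b_1b_2)$.
\end{claim}

\begin{proof}
Choose $\gamma\in\Gamma_0$ uniformly at random. Its components in the different cells are independent, so the restrictions of $\gamma h$ to $O_1$ and to $O_2$ are independent. If $\gamma h\in F^*$, then each restriction is a single cycle. It suffices to show that $O_i$ is a single cycle with probability at most $2/b_i$.

This is trivial if $b_i=1$. Otherwise let $B\subseteq O_i$ be a cell of size $b_i\ge3$. Write $\gamma=\gamma_B\gamma'$, where $\gamma_B\in\Alt(B)$ and $\gamma'$ fixes $B$ pointwise, and condition on $\gamma'$. Let $\rho\in\Sym(B)$ be the first-return map of $\gamma'h$ to $B$. Since $\gamma_B$ moves no point outside $B$, the first-return map of $\gamma h$ to $B$ is $\gamma_B\rho$.

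If $O_i$ is a single cycle of $\gamma h$, then $\gamma_B\rho$ is a single cycle on $B$. There are $(b_i-1)!$ such cycles, and $\gamma_B\rho$ is uniform on a set of $b_i!/2$ permutations. So the probability is at most $2/b_i$.
\end{proof}

Comparing Claim~\ref{cl:loops} with~\eqref{eq:rich}, we get $b_1b_2\le D^2$. So there is a set $O\in\{O_1,O_2\}$ in which every cell has at most $D$ points. Put $k=|O|$, so that $t\le k\le m$.

The group $\Gamma\cap\Sym(O)$ has index at most $N$ in $\Sym(O)$. Each of its cells in $O$ lies inside a cell of $\Gamma$, and $D\ge\sqrt k$. Theorem~\ref{thm:groups}(2) and the inequality $k!\ge(k/3)^k$ give
\[
N\ \ge\ \frac{k!}{(2D)^k}\ \ge\ \Bigl(\frac{k}{6D}\Bigr)^{k}\ \ge\ \Bigl(\frac{t}{6D}\Bigr)^{t}.
\]
The last step uses $t\ge6D$, which holds for large $m$. Since $t=(1/2-o(1))m$ and $D=m^{1/2+o(1)}$, the right-hand side is $m^{m/4-o(m)}$.

This establishes Theorems~\ref{thm:rep} and~\ref{thm:main}, subject to Theorem~\ref{thm:groups}.

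\begin{remark}
Consider the NFA of Example~\ref{ex:nfa}, and a set $X$ of size $k$. The corresponding coset is $\Sym(X)\times\Sym(X^c)$. The permutations with exactly two cycles have density $1/(k(m-k))$ in it, whereas their density in $F_m$ is $2/m$. For $k$ near $m/2$ the two differ by a factor of order $m$. The proof shows that this discrepancy persists until the index becomes $m^{\Omega(m)}$.
\end{remark}

\section{Permutation Groups with Small Cells}\label{sec:groups}

We now prove Theorem~\ref{thm:groups}. The first lemma is the argument of Bochert mentioned in the introduction.

\begin{lemma}\label{le:bochert}
If $\Delta\le S_s$ contains no $3$-cycle, then $|\Delta|\le s!/\lceil s/2\rceil!$.
\end{lemma}

\begin{proof}
Let $Z$ be a set of maximum size with $\Delta\cap\Sym(Z)=\{1\}$. The index of $\Delta$ is at least $|Z|!$, so it is enough to show that $|Z|\ge s/2$.

Suppose not. Then the complement of $Z$ is larger than $Z$, so it contains the support of some $g\in\Delta\setminus\{1\}$. Pick a point $x$ moved by $g$. The set $Z\cup\{x\}$ is also larger than $Z$, so it contains the support of some $h\in\Delta\setminus\{1\}$. By the choice of $Z$, the permutation $h$ moves $x$.

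The supports of $g$ and $h$ meet exactly in $x$. The commutator of two such permutations is a $3$-cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(1) Suppose that $|A|\ge3$, that $\Alt(A)\le\Gamma$, and that $c\in\Gamma$ is a $3$-cycle whose support meets $A$. Let $A'$ be the union of $A$ and this support. We show that $\Alt(A')\le\Gamma$.

If $A'$ has one new point, then $\langle\Alt(A),c\rangle$ is a transitive subgroup of $\Alt(A')$ in which the stabilizer of the new point contains $\Alt(A)$. Its order is at least $|A'|\cdot|A|!/2$, so it equals $\Alt(A')$.

If $A'$ has two new points, write $c=(x\;y\;z)$ with $x\in A$, and take a $3$-cycle $(x\;v\;w)\in\Alt(A)$. Its conjugate by $c$ is $(y\;v\;w)$. Apply the previous case first to this conjugate and then to $c$.

Starting from the support of one $3$-cycle and repeating this step, we exhaust its cell.

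\medskip

(2) Conjugates of $3$-cycles are $3$-cycles, so $\Gamma$ permutes its cells. Let $s$ be the number of one-point cells, and let $Y$ be the union of the other cells. Then $Y$ is invariant under $\Gamma$.

The kernel of the action on $Y$ acts faithfully on the remaining $s$ points, and it contains no $3$-cycle. By Lemma~\ref{le:bochert}, its order is at most
\[
s!/\lceil s/2\rceil!\ \le\ k^{s/2}\ \le\ D^s.
\]

The action of an element on $Y$ is specified by giving, for each cell $B\subseteq Y$, the image cell and a bijection from $B$ onto it. Let $j=|B|$, so that $3\le j\le D$. There are at most $k\le D^2$ choices for the image cell, and $j!\le2D^{j-2}$ choices for the bijection. This is at most $2D^j$ choices for $B$. So $\Gamma$ induces at most $(2D)^{k-s}$ permutations of $Y$.

Multiplying the two bounds gives $|\Gamma|\le(2D)^k$.
\end{proof}

\section{Polynomial Ambiguity and Picture Languages}\label{sec:further}

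\subsection{Automata of subexponential ambiguity}

The NFA of Example~\ref{ex:nfa} has at most $2^{m-2}$ accepting runs on any word, so $L_m$ itself is easy for finitely ambiguous automata. Repeating the test removes this possibility.

\begin{theorem}\label{thm:poly}
Every NFA of subexponential ambiguity for $L'_m$ has at least $m^{m/4-o(m)}$ states. Hence simulating $n$-state 2DFAs by finitely ambiguous, or by polynomially ambiguous, NFAs costs $n^{\Theta(n)}$ states in the worst case.
\end{theorem}

We pass to a single strongly connected component, as in the work of Weber and Seidl~\cite{WS91} and Leung~\cite{L98}, and extract from it a nonnegative representation of $L_m$.

\begin{proof}
Take a trim NFA for $L'_m$ with $N$ states and subexponential ambiguity. No state has two different loops with the same label $v$. Indeed, otherwise there would be words $x,y$ such that $xv^jy$ has at least $2^j$ accepting runs for every $j$. It follows that inside a strongly connected component, a path is determined by its label and its endpoints.

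We claim that there is a component $Q$ such that every word of $(L_m\#)^+$ labels a path inside $Q$. If not, choose for each component a word of $(L_m\#)^+$ that labels no path inside it, and let $z$ be the concatenation of these words. The empty word belongs to $L_m$, so $z^N\in L'_m$. An accepting run on $z^N$ changes component fewer than $N$ times. It therefore reads some copy of $z$ inside one component, a contradiction.

For a word $w$ over $\{a,b,\#\}$, let $M_w$ be the matrix that counts the paths labeled $w$ inside $Q$. All its entries are $0$ or $1$. The set
\[
T=\{M_x\mid x\in(L_m\#)^+\}
\]
is a finite semigroup of nonzero matrices. By Lemma~\ref{le:idempotent}, there is an idempotent $E\in T$ such that $H=ETE$ is a group. Let $\mathbf j$ be the all-ones column vector, and define
\[
\alpha=\sum_{P\in H}\mathbf j^{\mathsf T}P,\qquad \beta=\frac{M_\#E\,\mathbf j}{\alpha\,\mathbf j}.
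\]
The vector $\alpha$ is nonnegative and nonzero, and $\alpha P=\alpha$ for all $P\in H$. In particular, $\alpha E=\alpha$.

If $w\in L_m$, then $EM_{w\#}E\in H$, and so
\[
\alpha M_w\beta=\frac{\alpha EM_{w\#}E\,\mathbf j}{\alpha\,\mathbf j}=1 .
\]

Now let $w\in\{a,b\}^*\setminus L_m$. No word of $L'_m$ contains the factor $\#w\#$. Since the automaton is trim, $M_{\#w\#}=0$. We have $E=M_x$ for a word $x$ ending in $\#$, so $EM_{w\#}=0$, and $\alpha M_w\beta=0$.

Thus $\alpha,M_a,M_b,\beta$ form a nonnegative representation of $L_m$ of dimension $|Q|\le N$, and Theorem~\ref{thm:rep} applies. The second assertion follows from Proposition~\ref{prop:2dfa} and the bound $u(n)\le2^n\,n!$.
\end{proof}

\subsection{Picture-walking automata and unambiguous tilings}

A \textbf{picture} is a finite nonempty rectangular array of letters, surrounded by a frame of border symbols. A \textbf{deterministic four-way automaton}~\cite{BH67} starts in the top left cell and walks on the framed picture. Its next state and its move depend on its current state and on the symbol it reads. It accepts by entering an accepting state.

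\begin{definition}
A \emph{tiling system} consists of a finite set of colors $\Delta$, a projection from $\Delta$ to the picture alphabet, and a list of allowed $2\times2$ blocks of colors and border symbols. It accepts a picture if the picture is the projection of a coloring whose framed version contains only allowed blocks. It is \emph{unambiguous} if every picture has at most one such coloring. The class of languages accepted by unambiguous tiling systems is \emph{UREC}.
\end{definition}

Every language accepted by a four-way automaton is accepted by some tiling system; see~\cite{GR97}. The usual construction marks the path of the automaton, and it cannot forbid additional closed loops of marks. The next theorem shows that no other construction removes the resulting ambiguity.

\begin{theorem}\label{thm:pictures}
There is a picture language over three letters that is accepted by a deterministic four-way automaton and does not belong to UREC.
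\end{theorem}

\begin{proof}
As in~\cite{GM26}, we draw permutations by wires that are allowed to cross. The letters are $\rightarrow$, $\searrow$ and $\nearrow$.

The automaton follows the wire that starts in the top left cell. From $\rightarrow$ it steps right. From $\searrow$ it steps down and then right, and from $\nearrow$ it steps up and then right. It rejects if one of these vertical steps lands on the frame.

On reaching the right side of the frame, the automaton checks whether it is in the first row, in the second row, or lower. It can do this by stepping back into the picture and looking at most two cells up. In the first row it accepts, and in the second it rejects. Otherwise it walks to the leftmost cell of its current row and follows the wire from there. Let $\mathcal L$ be the accepted language.

Fix a height $m\ge3$. For $1\le i<m$, let $s_i$ be the column with $\searrow$ in row $i$, with $\nearrow$ in row $i+1$, and with $\rightarrow$ elsewhere. Put $\Sigma=\{s_1,\dots,s_{m-1}\}$ and $\eta(s_i)=(i\;\;i+1)$. This defines a surjective morphism $\eta\colon\Sigma^*\to S_m$. A nonempty word $w\in\Sigma^*$ is a picture, and as in Proposition~\ref{prop:2dfa}, it belongs to $\mathcal L$ exactly when $\eta(w)\in F_m$.

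Suppose that an unambiguous tiling system with color set $\Delta$ accepts $\mathcal L$. Build an NFA over $\Sigma$ whose states are the columns in $\Delta^m$, together with the border column, which is the initial state. There is an edge labeled $s_i$ from $c$ to $c'\in\Delta^m$ if $c'$ projects to $s_i$ and all $2\times2$ blocks formed by the framed columns $c$ and $c'$ are allowed. A column in $\Delta^m$ is final if the border column may follow it. The initial state is final as well, to account for the empty word.

The accepting runs on a nonempty word correspond bijectively to the valid colorings of the picture. So this is a UFA for $\eta^{-1}(F_m)$. Theorem~\ref{thm:rep} gives
\[
|\Delta|^m+1\ \ge\ m^{m/4-o(m)},
\]
which is false for large $m$.
\end{proof}

\end{document}
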